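\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\tim}{\widehat{\otimes}_\pi}
\newcommand{\cmp}{\hookrightarrow_c}
\newcommand{\MM}{\mathfrak{M}}

\begin{document}

\title[Unique factorization of projective tensor products of $C(K)$ spaces]{Unique factorization of projective tensor products of spaces of continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to isomorphism and up to complemented embedding, all finite projective tensor products $C(K_1)\tim\cdots\tim C(K_n)$ in which $K_1,\ldots,K_n$ are infinite compact metric spaces. Such a product determines the number of its factors and, up to order, their isomorphism classes. Causey, Galego and Samuel proved this for two countable compact spaces. We remove both restrictions and, in particular, solve their problem on the spaces $C(\omega^{\omega^\xi})\tim C([0,1])$.

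Unique factorization fails without metrizability. Nevertheless, for arbitrary infinite compact Hausdorff spaces the product still determines the number of its factors and the list of their Szlenk indices. The proofs rest on an estimate for the diagonals of operators which factor through these products.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Our terminology is that of \cite{AK} for Banach spaces and of \cite{Ryan} for tensor products. Scalars may be real or complex. Given a compact Hausdorff space $K$, we write $C(K)$ for the space of continuous scalar functions on $K$ with the supremum norm. For an ordinal $\alpha$ we abbreviate $C([0,\alpha])$ to $C(\alpha)$, and $\Delta=\{-1,1\}^{\nn}$ is the Cantor set. The notation $X\cong Y$ means that $X$ and $Y$ are isomorphic, and $X\cmp Y$ means that $X$ is isomorphic to a complemented subspace of $Y$.

The separable spaces $C(K)$ were classified in three steps. Mazurkiewicz and Sierpi\'nski \cite{MS} identified the countable compact metric spaces with ordinal intervals. Bessaga and Pe\l czy\'nski \cite{BP} showed that, when such a space $K$ is infinite, $C(K)\cong C(\omega^{\omega^\xi})$ for a unique $\xi<\omega_1$. Finally, Milutin \cite{M} showed that all uncountable compact metric spaces give the same space $C([0,1])$.

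Injective tensor products do not lead out of this list, since $C(K)\widehat{\otimes}_\ee C(L)=C(K\times L)$. Projective tensor products do \cite{CPV}, and they are much harder to tell apart. Causey, Galego and Samuel answered a question of Diestel by separating $c_0\tim c_0$ from $c_0\tim c_0\tim c_0$ \cite{CGSd}; see also \cite{CGSi}. Causey and Dilworth \cite{CD} then separated all the projective tensor powers of $c_0$, and those of certain other asymptotic $c_0$ spaces. For two factors, the Szlenk index of the product is the larger of the two Szlenk indices \cite{CGSs}.

The work closest to ours is \cite{CGS}. There Causey, Galego and Samuel introduced a refinement of the Szlenk index and proved that the spaces $C(\omega^{\omega^\xi})\tim C(\omega^{\omega^\zeta})$, $\zeta\leqslant\xi<\omega_1$, are pairwise non-isomorphic. They asked \cite[Problem 1.1]{CGS} whether the spaces $C(\omega^{\omega^\xi})\tim C([0,1])$, $\xi<\omega_1$, are also pairwise non-isomorphic. This was the one case missing from the classification of products of two separable $C(K)$ spaces.

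Our main theorem settles that case and treats any number of factors.

\begin{theorem}\label{main}
Let $K_1,\ldots,K_n$ and $L_1,\ldots,L_m$ be infinite compact metric spaces, and put
\[X=C(K_1)\tim\cdots\tim C(K_n),\qquad W=C(L_1)\tim\cdots\tim C(L_m).\]
\begin{enumerate}[(i)]
\item $W\cmp X$ if and only if there is an injection $\sigma:\{1,\ldots,m\}\to\{1,\ldots,n\}$ such that $C(L_j)\cmp C(K_{\sigma(j)})$ for every $j$.
\item $W\cong X$ if and only if $m=n$ and there is a permutation $\sigma$ such that $C(L_j)\cong C(K_{\sigma(j)})$ for every $j$.
\end{enumerate}
\end{theorem}

The resulting list of isomorphism classes is given in Corollary \ref{list}. Metrizability cannot be omitted from Theorem \ref{main} (Remark \ref{sharp1}), but the invariants behind it are valid in general. For an infinite scattered compact space $K$, let $h(K)$ be the ordinal $\xi$ determined by
\[K^{(\omega^\xi)}\neq\varnothing=K^{(\omega^{\xi+1})},\]
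where $K^{(\gamma)}$ is the Cantor-Bendixson derivative of order $\gamma$. In this case the Szlenk index of $C(K)$ is $\omega^{h(K)+1}$; see \cite{C}. If $K$ is not scattered, let $h(K)=\infty$, a symbol larger than every ordinal.

\begin{theorem}\label{general}
Let $K_1,\ldots,K_n$ and $L_1,\ldots,L_m$ be infinite compact Hausdorff spaces, and define $X$ and $W$ as above. If $W\cmp X$, then there is an injection $\sigma:\{1,\ldots,m\}\to\{1,\ldots,n\}$ such that $h(L_j)\leqslant h(K_{\sigma(j)})$ for every $j$. If $W\cong X$, then $m=n$ and the lists $(h(L_j))_j$ and $(h(K_i))_i$ agree up to order.
\end{theorem}

For example, the projective tensor powers of $C([0,1])$ are pairwise non-isomorphic, and so are those of $\ell_\infty$.

The invariants of \cite{CD} and \cite{CGS} also control subspaces of quotients, and we do not recover that feature. In the setting of Theorem \ref{main} it is not available, because complemented subspaces can be replaced there neither by subspaces nor by quotients (Remark \ref{sharp2}). For countable compact spaces, however, we leave the following question open. The last section of \cite{CGS} answers it affirmatively for at most two factors.

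\begin{problem}
Suppose that all the compact spaces in Theorem \ref{main} are countable, and that each of $X$ and $W$ is isomorphic to a subspace of a quotient of the other. Must $X$ and $W$ be isomorphic?
\end{problem}

Let us describe the proof. A product with a factor $C([0,1])$ contains every separable Banach space, so we study operators which factor through the product rather than its subspaces. There are two main steps. In Section \ref{secnull} we show that an operator on the $(k+1)$-st tensor power of $c_0$ which factors through the $k$-th tensor power of $C(\Delta)$ has a diagonal whose iterated limit is zero. In Section \ref{secord} we show that any number of further factors $C(\alpha)$ may be added, provided $c_0$ is replaced by $C(\omega^{\omega^\theta})$ with $\alpha<\omega^{\omega^\theta}$. Together, the two steps count the factors with $h(K_i)\geqslant\theta$, for each $\theta$.

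Several ingredients have precedents. The use of orthogonal systems of signs to detect a tensor factor goes back to \cite{CPV} and is central in \cite{CGS}, and the idea that each new factor contributes a new Euclidean step is that of \cite{CD}. The induction on ordinals in Section \ref{secord} is modelled on \cite{BP}. To carry it out in tensor products we use the logarithmic bound for the main triangle projection, due to Kwapie\'n and Pe\l czy\'nski \cite{KP}.

Sections \ref{secprel}--\ref{sectau} contain the preliminaries. Section \ref{secred} reduces arbitrary compact spaces to metrizable ones, and the two theorems are proved in Section \ref{last}.

\section{Tensor products and weakly $1$-summing sequences}\label{secprel}

Operators are bounded and linear, and $B_Z$ is the closed unit ball of $Z$. We identify the dual of $Z_1\tim\cdots\tim Z_n$ with the space of bounded $n$-linear forms on $Z_1\times\cdots\times Z_n$. The $n$-fold projective tensor power of $Z$ is written $\tim^nZ$, and $\tim^0Z$ is the scalar field. Throughout,
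\[V_k=\tim^kC(\Delta)\qquad(k\geqslant0).\]
Recall that $Y\cmp Z$ exactly when the identity of $Y$ factors through $Z$. Hence $Y_i\cmp Z_i$ for $i=1,2$ implies $Y_1\tim Y_2\cmp Z_1\tim Z_2$. Also, $Y\cmp Y\tim Z$ whenever $Z\neq\{0\}$.

The weakly $1$-summing norm of a finite sequence in a Banach space $Z$ is
\[\|(z_l)_{l=1}^d\|_1^w=\sup_{|\lambda_l|\leqslant1}\Bigl\|\sum_{l=1}^d\lambda_lz_l\Bigr\|=\sup_{z^*\in B_{Z^*}}\sum_{l=1}^d|\langle z^*,z_l\rangle|.\]
In $C(K)$ and in $c_0$ it equals $\|\sum_l|z_l|\,\|_\infty$. The following lemma is standard; the case $n=2$ is \cite[Proposition 2.2(i)]{CGS}.

\begin{lemma}\label{signs}
Let $\Psi$ be a bounded $n$-linear form on $Z_1\times\cdots\times Z_n$, and let $z_i^1,\ldots,z_i^d\in Z_i$ for $i\leqslant n$. Then
\[\sum_{l=1}^d|\Psi(z_1^l,\ldots,z_n^l)|\leqslant\|\Psi\|\prod_{i=1}^n\|(z_i^l)_{l=1}^d\|_1^w.\]
Equivalently, $\|(z_1^l\otimes\cdots\otimes z_n^l)_{l=1}^d\|_1^w\leqslant\prod_i\|(z_i^l)_{l=1}^d\|_1^w$ in $Z_1\tim\cdots\tim Z_n$.
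\end{lemma}

\begin{proof}
After multiplying the $z_1^l$ by unimodular scalars, we may drop the absolute values. If $\epsilon_l^i$ ($i<n$, $l\leqslant d$) are independent random signs, the sum is then the expectation of
\[\Psi\Bigl(\sum_l\epsilon_l^1z_1^l,\ \ldots,\ \sum_l\epsilon_l^{n-1}z_{n-1}^l,\ \sum_l\epsilon_l^1\cdots\epsilon_l^{n-1}z_n^l\Bigr).\qedhere\]
\end{proof}

\section{On the classification of separable $C(K)$ spaces}

We have $[0,\omega^\gamma]^{(\gamma)}=\{\omega^\gamma\}$ for $\gamma\geqslant1$, and so $h([0,\omega^{\omega^\xi}])=\xi$. Put $C_0(\alpha)=\{f\in C(\alpha):f(\alpha)=0\}$. We use the classical theorems in the following form.

\begin{theorem}[\cite{MS,BP,M}]\label{classical}
Let $K$ be an infinite compact metric space.
\begin{enumerate}[(i)]
\item If $K$ is countable, then $\xi=h(K)<\omega_1$ and $C(K)\cong C(\omega^{\omega^\xi})\cong C_0(\omega^{\omega^\xi})$. In particular, $C(\alpha)\cong C_0(\omega^{\omega^\xi})$ whenever $\xi<\omega_1$ and $\omega^{\omega^\xi}\leqslant\alpha<\omega^{\omega^{\xi+1}}$.
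\item If $K$ is uncountable, then $h(K)=\infty$ and $C(K)\cong C(\Delta)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{onefactor}
Let $K$ and $L$ be infinite compact metric spaces. If $h(L)\leqslant h(K)$, then $C(L)\cmp C(K)$. If $h(L)=h(K)$, then $C(L)\cong C(K)$.
\end{corollary}

\begin{proof}
For $\alpha\leqslant\beta$ the interval $[0,\alpha]$ is clopen in $[0,\beta]$, so $C(\alpha)\cmp C(\beta)$. Moreover, $C(L)\oplus C(\Delta)=C(L\sqcup\Delta)\cong C(\Delta)$. Both assertions now follow from Theorem \ref{classical}.
\end{proof}

\section{On decreasing chains of boxes}

Let $K_1,\ldots,K_n$ be compact Hausdorff spaces. Each $w\in C(K_1)\tim\cdots\tim C(K_n)$ defines a continuous function
\[w(s)=\langle\delta_s,w\rangle,\qquad\delta_s=\delta_{s_1}\otimes\cdots\otimes\delta_{s_n},\]
on $K_1\times\cdots\times K_n$. Members of the algebraic tensor product are determined by these functions, and the projective norm is submultiplicative for their pointwise product.

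A \emph{box} is a set $U=U^1\times\cdots\times U^n$ whose sides $U^i\subset K_i$ are non-empty and clopen. We put $\chi_U=1_{U^1}\otimes\cdots\otimes1_{U^n}$. The next lemma is a version of the upper estimate for the main triangle projection \cite{KP}.

\begin{lemma}\label{boxes}
Let $d=2^p-2$ with $p\geqslant2$, and let $U_0\supset U_1\supset\cdots\supset U_d$ be boxes. Then, in $C(K_1)\tim\cdots\tim C(K_n)$,
\[\|(\chi_{U_{l-1}}-\chi_{U_l})_{l=1}^d\|_1^w\leqslant n(p+1)^{n-1}.\]
\end{lemma}

\begin{proof}
For $s\in K_1\times\cdots\times K_n$, let $\rho_i(s)$ be the number of $l\in\{0,\ldots,d\}$ such that $s_i\in U_l^i$. Then $\rho_i$ is a locally constant function of $s_i$ alone, with values in $\{0,\ldots,2^p-1\}$. For $1\leqslant l\leqslant d$ we have $U_{l-1}\setminus U_l=\{\min_i\rho_i=l\}$.

Write the values of the $\rho_i$ as binary words of length $p$. For $i\neq j$,
\[1_{\{\rho_j>\rho_i\}}=\sum_{q=0}^{p-1}\ \sum_{u\in\{0,1\}^q}1_{\{\rho_j\text{ begins with }u1\}}\,1_{\{\rho_i\text{ begins with }u0\}}.\]
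For fixed $q$, the terms of the inner sum have disjoint supports in each of the variables $s_i$ and $s_j$. By Lemma \ref{signs} the inner sum has norm at most $1$. Thus $\|1_{\{\rho_j>\rho_i\}}\|\leqslant p$, and $1_{\{\rho_j\geqslant\rho_i\}}=1-1_{\{\rho_i>\rho_j\}}$ has norm at most $p+1$.

Now take scalars $\lambda(1),\ldots,\lambda(d)$ of modulus at most $1$, and put $\lambda(0)=\lambda(d+1)=0$. Splitting according to the first index at which $\min_i\rho_i$ is attained, we get
\[\sum_{l=1}^d\lambda(l)(\chi_{U_{l-1}}-\chi_{U_l})=\sum_{i=1}^n\lambda(\rho_i)\prod_{j<i}1_{\{\rho_j>\rho_i\}}\prod_{j>i}1_{\{\rho_j\geqslant\rho_i\}}.\]
The function $\lambda(\rho_i)$ depends on one variable, so its norm is at most $1$. Submultiplicativity finishes the proof.
\end{proof}

\section{On multilinear forms on $C(\Delta)$}

Let $\mu$ be a Borel probability measure on $\Delta$. We regard $L^1(\mu)$ as a closed subspace of the space $\mathcal{M}(\Delta)=C(\Delta)^*$ of measures. We say that $\mu$ \emph{controls} a form $\phi\in V_k^*$ if every measure obtained from $\phi$ by fixing all variables but one belongs to $L^1(\mu)$. It is enough to check this when the fixed variables lie in a countable dense subset of $C(\Delta)$. Therefore every countable subset of $V_k^*$ is controlled by a single probability measure, which we may take to have full support.

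The following continuity property belongs to the theory of polymeasures initiated by Dobrakov \cite{D}. We include a proof.

\begin{lemma}\label{continuity}
Let $k\geqslant1$ and suppose that $\mu$ controls $\phi\in V_k^*$. Let $u_i,u_i^r\in B_{C(\Delta)}$ satisfy $\lim_r\|u_i^r-u_i\|_{L^2(\mu)}=0$ for $i\leqslant k$. Then $\lim_r\phi(u_1^r,\ldots,u_k^r)=\phi(u_1,\ldots,u_k)$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=1$ being clear. For $k\geqslant2$, let $\Phi(v_2,\ldots,v_k)\in L^1(\mu)$ be the density of $\phi(\cdot,v_2,\ldots,v_k)$. Given $f\in L^\infty(\mu)$, define $\phi_f\in V_{k-1}^*$ by
\[\phi_f(v_2,\ldots,v_k)=\int f\,\Phi(v_2,\ldots,v_k)\,d\mu.\]

We claim that $\mu$ controls $\phi_f$. Fixing all variables of $\Phi$ but one gives an operator $T:C(\Delta)\to L^1(\mu)$, and we must show that $T^*f\in L^1(\mu)$. This holds for continuous $f$, because $\mu$ controls $\phi$. By Grothendieck's theorem \cite{G}, every operator from a $C(K)$ space into $L^1(\mu)$ is weakly compact. Hence $T^*$ is weak$^*$-to-weak continuous. Since $C(\Delta)$ is weak$^*$ dense in $L^\infty(\mu)$ and $L^1(\mu)$ is weakly closed in $\mathcal{M}(\Delta)$, the claim follows.

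The inductive hypothesis, applied to every $\phi_f$, shows that $\Phi_r=\Phi(u_2^r,\ldots,u_k^r)$ converges weakly in $L^1(\mu)$ to $\Phi_\infty=\Phi(u_2,\ldots,u_k)$. In particular, $(\Phi_r)_r$ is uniformly integrable. As $u_1^r-u_1$ is uniformly bounded and tends to zero in measure,
\[\phi(u_1^r,\ldots,u_k^r)-\phi(u_1,\ldots,u_k)=\int(u_1^r-u_1)\Phi_r\,d\mu+\int u_1(\Phi_r-\Phi_\infty)\,d\mu\longrightarrow0.\qedhere\]
\end{proof}

\section{The functionals $\tau_m$}\label{sectau}

For $m\geqslant1$, let $E_m=\tim^mc_0$. For $a=(a_1,\ldots,a_m)\in\nn^m$, put $e_a=e_{a_1}\otimes\cdots\otimes e_{a_m}$ and let $e_a^*\in E_m^*$ be the corresponding coordinate functional. Let $E_m^\circ$ be the linear span of the $e_a^*$, with the norm inherited from $E_m^*$. Explicitly,
\begin{equation}\label{dualnorm}
\Bigl\|\sum_ac_ae_a^*\Bigr\|=\sup\Bigl\{\Bigl|\sum_ac_a\,z_1(a_1)\cdots z_m(a_m)\Bigr|:z_1,\ldots,z_m\in B_{\ell_\infty}\Bigr\}
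\end{equation}
for finitely supported $(c_a)$. Fix a free ultrafilter $\mathcal{U}$ on $\nn$.

\begin{definition}
An \emph{$m$-pair} on a Banach space $Z$ is a pair $(A,S)$ of operators $A:E_m\to Z$ and $S:E_m^\circ\to Z^*$. For such a pair we define
\[\tau_m(A,S)=\lim_{a_m\to\mathcal{U}}\cdots\lim_{a_1\to\mathcal{U}}\langle Se_a^*,Ae_a\rangle.\]
We say that $Z$ is \emph{$m$-null} if $\tau_m(A,S)=0$ for every $m$-pair on $Z$.
\end{definition}

Note that $S$ is not required to be the restriction of an adjoint operator.

\begin{rem}\label{basic}
The functional $\tau_m$ is bilinear, and it has the following properties.
\begin{enumerate}[(i)]
\item For each $\delta>0$ there are $a\in\nn^m$, with $\min_ja_j$ as large as we wish, such that $|\langle Se_a^*,Ae_a\rangle-\tau_m(A,S)|<\delta$.
\item If $R:Z\to Z$ is a finite sum of operators which factor through $m$-null spaces, then $\tau_m(RA,S)=0$. Indeed, $\tau_m(R_2R_1A,S)=\tau_m(R_1A,R_2^*S)$.
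\item If $Z$ is $m$-null and $F$ is finite dimensional, then $F\tim Z$ is $m$-null. This follows from (ii), applied to the identity of $F\tim Z$.
\end{enumerate}
\end{rem}

\section{On the values of $\tau_{k+1}$ on $V_k$}\label{secnull}

The aim of this section is the following result.

\begin{theorem}\label{null}
For every $k\geqslant0$, the space $V_k$ is $(k+1)$-null.
\end{theorem}

We prepare the induction on $k$ with two lemmas. The first shows that, if $\tau_k(A,S)\neq0$ for a pair on $V_k$, then some of the forms $Se_a^*$ are large on functions which are small in measure in all $k$ variables at once.

\begin{lemma}\label{concentration}
Let $k\geqslant1$ and assume that $V_{k-1}$ is $k$-null. Let $(A,S)$ be a $k$-pair on $V_k$ with $\|A\|\leqslant1$, let $\mu$ be a probability measure on $\Delta$ with full support, and let $\delta>0$. Then there are $a\in\nn^k$ and $g_1,\ldots,g_k\in B_{C(\Delta)}$ such that $\|g_i\|_{L^2(\mu)}\leqslant\delta$ for all $i$ and
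\[|\langle Se_a^*,g_1\otimes\cdots\otimes g_k\rangle|\geqslant2^{-k}|\tau_k(A,S)|-3\delta.\]
\end{lemma}

\begin{proof}
Put $t=\tau_k(A,S)$. We may assume $|t|>3\delta$, since otherwise $g_i=0$ works. Let $R_n:C(\Delta)\to C(\Delta)$ be the conditional expectation, with respect to $\mu$, given the first $n$ coordinates. Each $R_n$ is a finite rank contraction, and $\|R_nf-f\|_\infty\to0$ by uniform continuity of $f$. In $L^2(\mu)$ the $R_n$ are orthogonal projections with increasing ranges.

Let $Q_n=(I-R_n)^{\otimes k}:V_k\to V_k$. We have
\[I-Q_n=\sum_{i=1}^k(I-R_n)^{\otimes(i-1)}\otimes R_n\otimes I^{\otimes(k-i)}.\]
Since $R_n$ has finite rank, the right side is a finite sum of operators which factor through $V_{k-1}$. By Remark \ref{basic}(ii), $\tau_k(Q_nA,S)=t$ for every $n$.

We now choose $n_1<n_2<\cdots$ in $\nn$ and $a^1,a^2,\ldots$ in $\nn^k$, with all entries of $a^{j+1}$ larger than all entries of $a^j$, so that the operators $D_j=R_{n_{j+1}}-R_{n_j}$ satisfy
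\begin{equation}\label{blocks}
|\langle Se_{a^j}^*,D_j^{\otimes k}Ae_{a^j}\rangle|>|t|-\delta.
\end{equation}
Start with $n_1=1$. Given $n_j$, Remark \ref{basic}(i) provides $a^j$ for which \eqref{blocks} holds with $Q_{n_j}$ in place of $D_j^{\otimes k}$. As $(R_n-R_{n_j})^{\otimes k}\to Q_{n_j}$ pointwise on $V_k$, any sufficiently large $n_{j+1}$ then gives \eqref{blocks}.

Put $\psi_j=(D_j^{\otimes k})^*Se_{a^j}^*$, and fix an integer $r>k2^k\|S\|\delta^{-3}$. The $a^j$ differ in every coordinate, so $\|(Ae_{a^j})_{j=1}^r\|_1^w\leqslant1$ by Lemma \ref{signs}. Applying the same lemma to the duality between $V_k^*$ and $V_k$, we obtain
\[r(|t|-\delta)<\sum_{j=1}^r|\langle\psi_j,Ae_{a^j}\rangle|\leqslant\|(\psi_j)_{j=1}^r\|_1^w.\]
The norm of a multilinear form is computed on elementary tensors. Hence there are $f_1,\ldots,f_k\in B_{C(\Delta)}$ such that
\begin{equation}\label{large}
\sum_{j=1}^r|\langle Se_{a^j}^*,D_jf_1\otimes\cdots\otimes D_jf_k\rangle|>r(|t|-\delta).
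\end{equation}

By orthogonality, $\sum_j\|D_jf_i\|_{L^2(\mu)}^2\leqslant1$ for each $i$. So at most $k\delta^{-2}$ indices $j$ satisfy $\max_i\|D_jf_i\|_{L^2(\mu)}>\delta$. Their total contribution to \eqref{large} is at most $k\delta^{-2}2^k\|S\|<r\delta$. Consequently, for one of the remaining indices $j$, the $j$-th term of \eqref{large} exceeds $|t|-2\delta$. Take $a=a^j$ and $g_i=D_jf_i/2$.
\end{proof}

The second lemma applies this to several pairs and separates the resulting functions.

\begin{lemma}\label{disjoint}
Let $k\geqslant1$ and assume that $V_{k-1}$ is $k$-null. If $(A_l,S_l)$, $1\leqslant l\leqslant d$, are $k$-pairs on $V_k$ with $\|A_l\|\leqslant1$, then
\[\sum_{l=1}^d|\tau_k(A_l,S_l)|\leqslant2^k\sup\bigl\{\|(S_le_{a^l}^*)_{l=1}^d\|_1^w:a^1,\ldots,a^d\in\nn^k\bigr\}.\]
\end{lemma}

\begin{proof}
Fix $\ee>0$ and a probability measure $\mu$ with full support which controls all the forms $S_le_a^*$. We show by induction on $r\in\{0,\ldots,d\}$ that there are $a^l\in\nn^k$ and $u_i^l\in C(\Delta)$, for $l\leqslant r$ and $i\leqslant k$, such that $\sum_{l\leqslant r}|u_i^l|\leqslant1$ for each $i$ and
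\begin{equation}\label{keep}
|\langle S_le_{a^l}^*,u_1^l\otimes\cdots\otimes u_k^l\rangle|>2^{-k}|\tau_k(A_l,S_l)|-\ee\qquad(l\leqslant r).
\end{equation}

There is nothing to prove for $r=0$. Suppose that the objects have been found for some $r<d$. Apply Lemma \ref{concentration} to $(A_{r+1},S_{r+1})$ with $\delta<\ee/3$, obtaining $a$ and $g_1,\ldots,g_k$. For $l\leqslant r$, replace $u_i^l$ by $(1-|g_i|)u_i^l$. This changes $u_i^l$ by at most $\delta$ in $L^2(\mu)$. By Lemma \ref{continuity}, the finitely many strict inequalities \eqref{keep} remain true if $\delta$ is small enough. Put $a^{r+1}=a$ and $u_i^{r+1}=g_i$. Then \eqref{keep} holds for $l=r+1$ as well, and the new functions satisfy
\[\sum_{l\leqslant r+1}|u_i^l|\leqslant(1-|g_i|)+|g_i|=1.\]

For $r=d$, apply Lemma \ref{signs} to the $(k+1)$-linear form $(\phi,f_1,\ldots,f_k)\mapsto\phi(f_1,\ldots,f_k)$. It shows that the sum over $l$ of the left sides of \eqref{keep} is at most $\|(S_le_{a^l}^*)_{l=1}^d\|_1^w$. Since $\ee$ was arbitrary, the lemma follows.
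\end{proof}

\begin{proof}[Proof of Theorem \ref{null}]
The scalar field $V_0$ is $1$-null, because the basis of $c_0$ is weakly null. Let $k\geqslant1$, assume that $V_{k-1}$ is $k$-null, and let $(A,S)$ be a $(k+1)$-pair on $V_k$. We may suppose that $\|A\|,\|S\|\leqslant1$.

Write $E_{k+1}=E_k\tim c_0$. For finitely supported $w\in c_0$ and $\nu\in\ell_1$, the formulas
\[A_wz=A(z\otimes w),\qquad S_\nu z^*=S(z^*\otimes\nu)\]
define a $k$-pair on $V_k$, with $\|A_w\|\leqslant\|w\|_\infty$. The function $t(w,\nu)=\tau_k(A_w,S_\nu)$ is bilinear, and
\[\tau_{k+1}(A,S)=\lim_{b\to\mathcal{U}}t(e_b,e_b^*).\]

Let $H\subset\nn$ have cardinality $d=2^p$. Let $w_1,\ldots,w_d$ be the rows of a $d\times d$ Hadamard matrix, regarded as sequences supported on $H$, and put $\nu_l=w_l/d$. The columns of the matrix are orthogonal, so
\[\sum_{l=1}^dt(w_l,\nu_l)=\sum_{b\in H}t(e_b,e_b^*).\]
The rows are also orthogonal, so for $|\lambda_l|\leqslant1$ we have
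\[\Bigl\|\sum_l\lambda_l\nu_l\Bigr\|_{\ell_1}\leqslant\sqrt d\,\Bigl\|\sum_l\lambda_l\nu_l\Bigr\|_{\ell_2}\leqslant\sqrt d.\]
Consequently, for any $a^1,\ldots,a^d\in\nn^k$ and $|\lambda_l|\leqslant1$,
\[\Bigl\|\sum_l\lambda_lS_{\nu_l}e_{a^l}^*\Bigr\|\leqslant\Bigl\|\sum_l\lambda_le_{a^l}^*\otimes\nu_l\Bigr\|=\sup_{z\in B_{E_k}}\Bigl\|\sum_l\lambda_l\langle e_{a^l}^*,z\rangle\nu_l\Bigr\|_{\ell_1}\leqslant\sqrt d.\]
Lemma \ref{disjoint}, applied to the pairs $(A_{w_l},S_{\nu_l})$, now gives
\[\Bigl|\frac1d\sum_{b\in H}t(e_b,e_b^*)\Bigr|\leqslant\frac{2^k}{\sqrt d}.\]
For each $d$ we can choose $H$ so that all the terms of this average are as close as we wish to $\tau_{k+1}(A,S)$. Thus $|\tau_{k+1}(A,S)|\leqslant2^k/\sqrt d$ for every $d=2^p$, and $\tau_{k+1}(A,S)=0$.
\end{proof}

\section{On operators which factor through $(\tim^NC(\alpha))\tim V_k$}\label{secord}

Throughout this section we fix $k\geqslant0$ and a countable compact metric space $\Omega$. We put
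\[m=k+1,\qquad W=\tim^mC(\Omega),\qquad\Omega_\gamma=\Omega^{(\gamma)}\times\cdots\times\Omega^{(\gamma)}\subset\Omega^m.\]
The ordinal $\gamma$ in the next statement is what allows the induction to proceed: it leaves room to repeat the construction inside the box that has just been found.

\begin{proposition}\label{key}
Let $\theta<\omega_1$, $\alpha<\omega^{\omega^\theta}$ and $N\geqslant1$. Suppose that $T:W\to W$ factors through $(\tim^NC(\alpha))\tim V_k$. Let $\gamma$ be an ordinal, let $G\subset\Omega^m$ be a box which meets $\Omega_{\gamma+\omega^\theta}$, and let $\ee>0$. Then there are a box $U\subset G$ and a point $s\in U\cap\Omega_\gamma$ such that
\[|(T\chi_U)(s)|<\ee.\]
\end{proposition}

\begin{proof}
We use induction on $\theta$, proving the statement for all $\alpha,N,T,\gamma,G,\ee$ at once.

\emph{The case $\theta=0$.} Here $\alpha$ is finite. By Theorem \ref{null} and Remark \ref{basic}(iii), the space $Z=(\tim^NC(\alpha))\tim V_k$ is $m$-null. Write $T=BA$ with $A:W\to Z$ and $B:Z\to W$.

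Each side $G^j$ of $G$ meets $\Omega^{(\gamma+1)}$. Hence it contains pairwise disjoint clopen sets $U_b^j$, $b\in\nn$, with points $s_b^j\in U_b^j\cap\Omega^{(\gamma)}$. For $a\in\nn^m$, put
\[U_a=U^1_{a_1}\times\cdots\times U^m_{a_m},\qquad s_a=(s^1_{a_1},\ldots,s^m_{a_m}).\]
The maps $e_b\mapsto1_{U_b^j}$ extend to isometries from $c_0$ into $C(\Omega)$. Their tensor product is a contraction $J:E_m\to W$ with $Je_a=\chi_{U_a}$. By \eqref{dualnorm}, the formula $Se_a^*=\delta_{s_a}$ defines a contraction $S:E_m^\circ\to W^*$. So $(AJ,B^*S)$ is an $m$-pair on $Z$, and
\[\langle B^*Se_a^*,AJe_a\rangle=(T\chi_{U_a})(s_a).\]
Since $\tau_m(AJ,B^*S)=0$, one of these numbers has modulus less than $\ee$.

\emph{The inductive step.} Let $\theta>0$ and assume the statement for all smaller ordinals. If $\alpha$ is finite, the case $\theta=0$ applies, since $G$ meets $\Omega_{\gamma+1}$. Otherwise Theorem \ref{classical} gives $\xi<\theta$ such that $C(\alpha)\cong C_0(\eta)$, where $\eta=\omega^{\omega^\xi}$. Thus
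\[T=BA,\qquad A:W\to Z,\quad B:Z\to W,\qquad Z=(\tim^NC_0(\eta))\tim V_k.\]
After rescaling $T$ and $\ee$, we may assume that $\|A\|,\|B\|\leqslant1$. Suppose, towards a contradiction, that
\begin{equation}\label{contrary}
|(T\chi_U)(s)|\geqslant\ee\quad\text{for every box }U\subset G\text{ and every }s\in U\cap\Omega_\gamma.
\end{equation}

The algebra $\tim^NC(\eta)$ acts on $Z$ by multiplication in the first $N$ variables, with $\|u\cdot z\|\leqslant\|u\|\,\|z\|$. For $\beta<\eta$, let $P_\beta:Z\to Z$ be the action of $\chi_{[0,\beta]^N}$. Then $\|P_\beta\|\leqslant1$, $P_\beta P_{\beta'}=P_{\min\{\beta,\beta'\}}$, and $P_\beta z\to z$ as $\beta\uparrow\eta$ for every $z\in Z$. Moreover, $P_\beta$ factors through $(\tim^NC(\beta))\tim V_k$. As $\beta<\omega^{\omega^\xi}$, the inductive hypothesis for $\xi$ applies to $BP_\beta A$.

Fix $d=2^p-2$ with $p\geqslant2$, and put $\gamma_l=\gamma+\omega^\xi\cdot(d-l)$ for $0\leqslant l\leqslant d$. Then $\gamma_0\leqslant\gamma+\omega^\theta$, $\gamma_{l-1}=\gamma_l+\omega^\xi$ and $\gamma_d=\gamma$. We construct boxes
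\[G=U_0=G_0\supset U_1\supset G_1\supset\cdots\supset U_d\supset G_d\]
and ordinals $\beta_0<\cdots<\beta_d<\eta$ such that
\begin{enumerate}[(a)]
\item $G_l$ meets $\Omega_{\gamma_l}$, for $0\leqslant l\leqslant d$;
\item $\|(I-P_{\beta_l})A\chi_{U_l}\|<\ee/4$, for $0\leqslant l\leqslant d$;
\item $|(BP_{\beta_{l-1}}A\chi_{U_l})(s)|<\ee/4$ for all $s\in G_l$, for $1\leqslant l\leqslant d$.
\end{enumerate}
For $l=0$ we only have to take $\beta_0$ large. Suppose that $G_{l-1}$ and $\beta_{l-1}$ have been chosen. Since $G_{l-1}$ meets $\Omega_{\gamma_l+\omega^\xi}$, the inductive hypothesis gives a box $U_l\subset G_{l-1}$ and a point of $U_l\cap\Omega_{\gamma_l}$ at which the inequality in (c) holds. By continuity, it holds on some box $G_l\subset U_l$ containing that point. This gives (a) and (c). Finally, choose $\beta_l>\beta_{l-1}$ so that (b) holds.

Pick $s\in G_d\cap\Omega_\gamma$, and note that $s\in G_l\subset U_l$ for every $l$. Put
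\[z^*=B^*\delta_s,\qquad\Pi_l=P_{\beta_l}-P_{\beta_{l-1}},\qquad y_l=\chi_{U_l}-\chi_{U_{l-1}}\qquad(1\leqslant l\leqslant d).\]
We have
\[\Pi_lAy_l=A\chi_{U_l}-(I-P_{\beta_l})A\chi_{U_l}-P_{\beta_{l-1}}A\chi_{U_l}-P_{\beta_l}(I-P_{\beta_{l-1}})A\chi_{U_{l-1}}.\]
Apply $z^*$ to the four terms on the right. The first value has modulus at least $\ee$, by \eqref{contrary}. The other three have modulus less than $\ee/4$, by (b), (c) and (b) respectively. Hence $|\langle z^*,\Pi_lAy_l\rangle|\geqslant\ee/4$ for every $l$.

On the other hand, Lemma \ref{boxes} applies to the chains $U_0\supset\cdots\supset U_d$ and $[0,\beta_d]^N\supset\cdots\supset[0,\beta_0]^N$. It yields
\[\|(y_l)_{l=1}^d\|_1^w\leqslant m(p+1)^{m-1},\qquad\|(\Pi_l)_{l=1}^d\|_1^w\leqslant N(p+1)^{N-1},\]
the second norm being taken in the space $\mathcal{L}(Z)$ of operators on $Z$. The bilinear form $(R,y)\mapsto\langle z^*,RAy\rangle$ on $\mathcal{L}(Z)\times W$ has norm at most $1$. By Lemma \ref{signs},
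\[(2^p-2)\,\frac{\ee}{4}\leqslant\sum_{l=1}^d|\langle z^*,\Pi_lAy_l\rangle|\leqslant mN(p+1)^{m+N-2}.\]
This is false for large $p$, which completes the induction.
\end{proof}

\begin{theorem}\label{notcomp}
Let $k\geqslant0$, $N\geqslant1$, $\theta<\omega_1$ and $\alpha<\omega^{\omega^\theta}$. Then $\tim^{k+1}C(\omega^{\omega^\theta})$ is not isomorphic to a complemented subspace of $(\tim^NC(\alpha))\tim V_k$.
\end{theorem}

\begin{proof}
Otherwise we could apply Proposition \ref{key} with $\Omega=[0,\omega^{\omega^\theta}]$, $T=I$, $\gamma=0$, $G=\Omega^m$ and $\ee=1$. But $\chi_U(s)=1$ whenever $s\in U$.
\end{proof}

\section{A separable reduction}\label{secred}

This section is needed only for non-metrizable compact spaces. We use the standard method of countable elementary submodels; see \cite{Cu} for an account adapted to Banach spaces. We also use the theorem of Pe\l czy\'nski and Semadeni \cite{PS} that a scattered compact space is zero-dimensional, while a non-scattered one maps continuously onto $[0,1]$.

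\begin{proposition}\label{reduction}
Let $K_1,\ldots,K_n,L_1,\ldots,L_m$ be infinite compact Hausdorff spaces such that
\[W=C(L_1)\tim\cdots\tim C(L_m)\cmp C(K_1)\tim\cdots\tim C(K_n)=X.\]
Then there are infinite compact metrizable spaces $\bar K_i$ and $\bar L_j$ such that the corresponding products satisfy $\bar W\cmp\bar X$, and such that $h(K_i)<h(L_j)$ implies $h(\bar K_i)<h(\bar L_j)$.
\end{proposition}

\begin{proof}
Choose $A:W\to X$ and $B:X\to W$ with $BA=I$. For a sufficiently large regular cardinal $\kappa$, let $\MM$ be a countable elementary submodel of $H(\kappa)$ which has among its elements $A$, $B$, and all the compact spaces and Banach spaces above, with their structure.

\emph{The spaces.} Let $K$ be one of the given compact spaces. The closure of $C(K)\cap\MM$ is a separable, unital, self-adjoint subalgebra of $C(K)$. It therefore equals $\{f\circ q:f\in C(\bar K)\}$ for a continuous surjection $q$ of $K$ onto a compact metrizable space $\bar K$. We identify it with $C(\bar K)$.

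Let $X_0$ be the set of finite sums of elementary tensors whose factors belong to the sets $C(K_i)\cap\MM$. Then $X_0\subset X\cap\MM$, and $X_0$ is dense in $\bar X$. By elementarity, $X_0$ is dense in $X\cap\MM$, and the infimum which defines the norm in $X$ of a member of $X_0$ can be taken over representations with all factors in $\MM$. So the natural contraction $\bar X\to X$ is an isometry onto the closure of $X\cap\MM$. The same holds for $W$. Since $A(W\cap\MM)\subset X\cap\MM$ and $B(X\cap\MM)\subset W\cap\MM$, we conclude that $\bar W\cmp\bar X$.

\emph{The derived sets.} If $K$ is not scattered, then $\MM$ contains a continuous surjection of $K$ onto $[0,1]$. This map factors through $q$, so $\bar K$ is uncountable and $h(\bar K)=\infty$.

Suppose that $K$ is scattered. By elementarity, each member of $C(K)\cap\MM$ is a uniform limit of locally constant functions from $\MM$. Thus $\bar K$ is zero-dimensional. Moreover, $U\mapsto q(U)$ is a Boolean isomorphism from the clopen subsets of $K$ which belong to $\MM$ onto all the clopen subsets of $\bar K$. To see that it is onto, let $U'\subset\bar K$ be clopen and choose $f\in C(K)\cap\MM$ within $1/3$ of $1_{q^{-1}(U')}$; then $q^{-1}(U')=\{|f|>1/2\}\in\MM$.

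For an ordinal $\alpha\in\MM$, let $\bar\alpha$ be the order type of $\alpha\cap\MM$. The ordinals below $\bar\alpha$ are exactly the $\bar\beta$ with $\beta\in\alpha\cap\MM$. We claim that, for every non-empty clopen $U\in\MM$,
\begin{equation}\label{transfer}
U\cap K^{(\alpha)}\neq\varnothing\iff q(U)\cap\bar K^{(\bar\alpha)}\neq\varnothing.
\end{equation}
In any zero-dimensional compact space, a non-empty clopen set $U$ meets the derivative of order $\alpha$ if and only if the following holds: for every $\beta<\alpha$ and $r\in\nn$, the set $U$ contains $r$ disjoint clopen sets, each meeting the derivative of order $\beta$. Indeed, this says that $U$ meets each earlier derivative in an infinite set, and compactness gives the equivalence. For $U,\alpha\in\MM$, elementarity allows us to restrict both $\beta$ and the $r$ clopen sets to $\MM$. Now \eqref{transfer} follows by induction on $\alpha\in\MM$. Taking $U=K$ and $\alpha=1$ shows that $\bar K$ is infinite.

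\emph{The values of $h$.} The model $\MM$ is closed under ordinal addition and left subtraction. Hence $\overline{\alpha+\beta}=\bar\alpha+\bar\beta$ for $\alpha,\beta\in\MM$. If $\theta\in\MM$, it follows that $\overline{\omega^\theta}$ is a non-zero ordinal whose predecessors are closed under addition. So $\overline{\omega^\theta}=\omega^\zeta$ for some $\zeta<\omega_1$.

Suppose that $h(K_i)<h(L_j)$. Then $K_i$ is scattered and $\theta=h(K_i)+1$ belongs to $\MM$. Let $\zeta$ be as above. Since $K_i^{(\omega^\theta)}=\varnothing$, \eqref{transfer} gives $h(\bar K_i)<\zeta$. If $L_j$ is scattered, then $L_j^{(\omega^\theta)}\neq\varnothing$ and \eqref{transfer} gives $h(\bar L_j)\geqslant\zeta$. Otherwise $h(\bar L_j)=\infty$. In both cases $h(\bar K_i)<h(\bar L_j)$.
\end{proof}

\section{The isomorphism classes of $C(K_1)\tim\cdots\tim C(K_n)$}\label{last}

\begin{proof}[Proof of Theorem \ref{general}]
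Suppose that $W\cmp X$. An injection $\sigma$ which works for the spaces $\bar K_i,\bar L_j$ of Proposition \ref{reduction} also works for $K_i,L_j$. So we may assume that all the compact spaces are metrizable. Number them so that
\[h(K_1)\geqslant\cdots\geqslant h(K_n),\qquad h(L_1)\geqslant\cdots\geqslant h(L_m).\]
We show that $m\leqslant n$ and that $h(L_j)\leqslant h(K_j)$ for all $j\leqslant m$.

If $m>n$, then Corollary \ref{onefactor} gives
\[\tim^{n+1}C(\omega)\cmp W\cmp X\cmp V_n.\]
This contradicts Theorem \ref{notcomp} with $k=n$ and $\theta=\alpha=0$. Next, suppose that $h(L_j)>h(K_j)$ for some $j$. Then $\xi=h(K_j)$ is a countable ordinal. We have $h(L_i)\geqslant\xi+1$ for $i\leqslant j$, and $h(K_i)\leqslant\xi$ for $i\geqslant j$. By Corollary \ref{onefactor},
\[\tim^jC(\omega^{\omega^{\xi+1}})\cmp W\cmp X\cmp\bigl(\tim^{n-j+1}C(\omega^{\omega^\xi})\bigr)\tim V_{j-1}.\]
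This contradicts Theorem \ref{notcomp} with $k=j-1$, $\theta=\xi+1$ and $\alpha=\omega^{\omega^\xi}$. The first assertion is proved.

Finally, let the compact spaces be arbitrary and suppose that $W\cong X$. Applying the first assertion in both directions, we see that for each $\theta$, either an ordinal or $\infty$, the sets $\{i:h(K_i)\geqslant\theta\}$ and $\{j:h(L_j)\geqslant\theta\}$ have the same cardinality. Hence $m=n$ and the two lists agree up to order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In both parts, the condition on the factors is sufficient by the properties of tensor products recalled in Section \ref{secprel}. It is necessary by Theorem \ref{general} and Corollary \ref{onefactor}.
\end{proof}

Since $h([0,\omega^{\omega^\xi}])=\xi$ and $h([0,1])=\infty$, Theorems \ref{general} and \ref{classical} also yield the following list.

\begin{corollary}\label{list}
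If $K_1,\ldots,K_n$ are infinite compact metric spaces, then $C(K_1)\tim\cdots\tim C(K_n)$ is isomorphic to exactly one of the spaces
\[C(\omega^{\omega^{\xi_1}})\tim\cdots\tim C(\omega^{\omega^{\xi_p}})\tim\bigl(\tim^qC([0,1])\bigr),\]
where $p,q\geqslant0$, $p+q\geqslant1$ and $\omega_1>\xi_1\geqslant\cdots\geqslant\xi_p\geqslant0$. In particular, for $\xi,\zeta<\omega_1$,
\[C(\omega^{\omega^\xi})\tim C([0,1])\cong C(\omega^{\omega^\zeta})\tim C([0,1])\quad\text{if and only if}\quad\xi=\zeta.\]
\end{corollary}

Finite compact spaces add nothing to this list as long as one factor is infinite dimensional. Indeed, by Theorem \ref{classical}, $C(K)$ is isomorphic to its square for every infinite compact metric space $K$. We finish with the two limitations announced in the introduction.

\begin{rem}\label{sharp1}
Theorem \ref{main}(ii) is false for non-metrizable compact spaces. Let $K=[0,\omega_1]$ and $L=K\sqcup K$. Semadeni \cite{S} proved that $C(K)$ is not isomorphic to $C(K)\oplus C(K)=C(L)$. Being non-separable, $C(L)$ is not isomorphic to $C(\omega)$ either. Nevertheless,
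\[C(L)\tim C(\omega)\cong C(K)\tim\bigl(C(\omega)\oplus C(\omega)\bigr)\cong C(K)\tim C(\omega).\]
\end{rem}

\begin{rem}\label{sharp2}
For $k\geqslant2$, every separable Banach space is isomorphic both to a subspace and to a quotient of $V_k$. The first assertion holds because $V_k$ contains $C(\Delta)$. For the second, let $r_j$ be the coordinate functions on $\Delta$ and let $\mu$ be Haar measure. By Bessel's inequality,
\[f\otimes g\longmapsto\Bigl(\int fr_j\,d\mu\int gr_j\,d\mu\Bigr)_{j=1}^\infty\]
defines a contraction from $V_2$ into $\ell_1$. It sends $r_j\otimes r_j$ to $e_j$, so it is onto, and every separable Banach space is a quotient of $\ell_1$. Thus the spaces $V_k$, $k\geqslant2$, are all isomorphic to subspaces and to quotients of one another, although by Theorem \ref{main} no two of them are isomorphic.
\end{rem}

\end{document}
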